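\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\MM}{\mathbb M}
\newcommand{\NN}{\mathbb N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wt}{\operatorname{wt}}

\title{Inverting Ray-Knight identities on general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We invert the Ray-Knight identity of a loop soup with any intensity $\alpha\ge0$ for every irreducible Markov chain on a locally finite graph, reversible or not. The inverse is a repelling jump process whose rates are ratios of explicit series, or limits of such ratios when the graph is infinite. On finite graphs we also invert the percolation Ray-Knight identity. Both inversions were known on trees and, for symmetric rates, at $\alpha=1/2$. We then pass to metric graphs with cycles. For every continuous field whose root cluster is bounded, the jump processes converge in the fine mesh limit to a continuous process. This process is determined by explicit theta-type weights on crossing numbers, and it inverts the identity for Brownian motion.
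\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Suppose that we are told how long a random path has stayed at each site and are asked to retrace it. For reflected Brownian motion the answer is the burglar of Warren and Yor \cite{WY}. Aldous \cite{Ald} described the conditioned Brownian excursion by means of Kingman's coalescent. The problem still makes sense when the local times are blurred by a loop soup. Run a Markov chain until it has spent time $u$ at a root $o$, and add to its local times the occupation field of an independent soup of loops avoiding $o$, with intensity $\alpha\ge0$. The Ray-Knight identity says that the sum is distributed as the field of the full soup conditioned to equal $u$ at $o$. For symmetric rates and $\alpha=1/2$ this is the generalized second Ray-Knight theorem \cite{EKMRS,LJ}. To invert the identity is to find the law of the path given the sum. At $\alpha=0$ this is the original problem.

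Sabot and Tarr\`es \cite{ST} found the inverse on finite graphs with symmetric rates for $\alpha=1/2$. Li and Zheng \cite{LZ} found it for all $\alpha\ge0$ on trees, where the crossing numbers of different edges are conditionally independent. They also announced work on general graphs, with non-local rates, which to our knowledge has not appeared.

\smallskip
(Q1) Which process inverts the identity for an arbitrary graph, arbitrary rates and arbitrary $\alpha\ge0$?
\smallskip

One can refine the identity by recording the edges on which the field of the metric graph has no zero. The refined identity was inverted by Lupu, Sabot and Tarr\`es \cite{LST1} for $\alpha=1/2$, and in \cite{LZ} on trees for $0<\alpha<1$.

\smallskip
(Q2) Which process inverts the refined identity on a graph with cycles, for $0<\alpha<1$?
\smallskip

In the continuum, the inverse on the line was constructed in \cite{LST2} for $\alpha=1/2$. General intensities were treated by A\"id\'ekon, Hu and Shi \cite{AHS} and recently by Dremaux \cite{Dre}. A mesh limit on the half-line is stated in \cite[Theorem 2.10]{LZ}. In all these cases the process depends on the given field $\lambda$ only through the change of scale $\mathrm dx/\lambda(x)$ and a change of time. On metric graphs with cycles, the descriptions of the conditioned soup that we know of concern $\alpha=1/2$; see \cite{Wer25} and the work announced in \cite{Dre}.

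\smallskip
(Q3) What is the inverse on a metric graph with cycles? Is it the mesh limit of the jump processes, and how does it depend on $\lambda$?
\smallskip

Theorems \ref{t:finite} and \ref{t:infinite} answer (Q1), and so remove the tree hypothesis from \cite[Theorem 2.8]{LZ}. Proposition \ref{p:local} shows that for $\alpha>0$, trees are the only finite undirected graphs on which every rate depends only on the field at the two ends of the edge. Theorem \ref{t:perc} answers (Q2) on finite graphs. Theorem \ref{t:mesh} answers (Q3) for all $\alpha\ge0$ and every continuous field whose root cluster is bounded. In particular it constructs the burglar ($\alpha=0$) on any locally finite metric graph. For infinite graphs with $\alpha>0$, and for unbounded clusters, our statements hold for almost every field rather than for every field.

The discrete results have short proofs. As in \cite{Wer16,LZ} we first condition on the jumps, after which the holding times are Dirichlet. As in \cite{ST} the inverse is a Doob transform. The function that defines it is a density of occupation times, known in other forms for $\alpha=0$ \cite{BHK,HKST}. Its coefficients come from $\alpha$-permanents \cite{VJ,LZ2}, and its vertex weights are those of the wire representation of the $O(2\alpha)$ spin model \cite{BU}.

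The main new step concerns (Q3). We do not pass to the limit in the non-local rates. We show that a chain of edges with prescribed local times acts on the rest of the graph through a single weight on its number of complete crossings, and we compute this weight by Neumann's expansion in Bessel functions. The starting point is that a crossing has the occupation field of one more unit of loop soup, a fact familiar from the decomposition of Bessel bridges \cite{PY}. The weights have an explicit limit. The time parametrization is then recovered by the method of moments.

The results are stated in \S\ref{s:main}. The two discrete inversions are proved in \S\ref{s:rk} and \S\ref{s:perc}, and the mesh limit in \S\ref{s:mesh}. Appendix \ref{s:app} contains the estimates on Bessel functions.

\section{Statements of main results}\label{s:main}

\subsection*{Notations}
We write $\NN=\{0,1,\dots\}$, and $I_\mu,K_\mu$ for the modified Bessel functions.
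\begin{itemize}
\item $M_A$ is the principal submatrix of $M$ indexed by $A$. Vectors are also read as diagonal matrices.
\item For $d\ge0$, let $g_d(l)=l^{d-1}/\Gamma(d)$ if $l>0$, with $1/\Gamma(0)=0$, and let $g_d(0)=1_{\{d=0\}}$. The law Gamma$(d,q)$ has density $q^de^{-ql}g_d(l)$ with respect to $\nu=\mathrm{Leb}+\delta_0$, also when $d=0$. A Dirichlet coordinate with parameter $0$ equals $0$.
\item The \emph{print} of a path on a set $F$ is obtained by keeping only the time spent in $F$ (the local time, in the case of a diffusion).
\end{itemize}

\subsection{Ray-Knight identity on a graph}
Let $G=(V,\vec E)$ be a locally finite, strongly connected directed graph without self-loops. Fix a root $o$ and put $U=V\setminus\{o\}$. The minimal chain $X$ starts from $o$, jumps along $xy\in\vec E$ at rate $C_{xy}>0$ and is killed at rate $k_x\ge0$. Put $q_x=k_x+\sum_yC_{xy}$. Let $L(t,x)$ be its local times and $\tau_u$ the time at which $L(\cdot,o)$ reaches $u>0$. Unless stated otherwise, $X$ is conditioned to survive until $\tau_u$.

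Let $\cL^{(0)}$ be an independent oriented loop soup with intensity $\alpha\ge0$ for the chain killed at $o$, one-point loops included \cite{LJ,CLJ}. If $\mathcal G$ is the Green function of the killed chain, the occupation field $\phi^{(0)}$ of $\cL^{(0)}$ satisfies
\begin{equation}\label{e:lap}
\EE\, e^{-\langle\chi,\phi^{(0)}\rangle}=\det(I+\mathcal G\chi)^{-\alpha}
\end{equation}
for finitely supported $\chi\ge0$. We seek the law of $X_{[0,\tau_u]}$ given
\[\phi^{(u)}:=\phi^{(0)}+L(\tau_u,\cdot).\]

\subsection{Inversion of Ray-Knight identity}
Assume first that $V$ is finite or that $\alpha=0$. A \emph{field} is then a finitely supported $\lambda\in[0,\infty)^V$. For $n\in\NN^{\vec E}$ write $n(v)=\sum_yn(vy)$ and $C^n=\prod C_{xy}^{n(xy)}$. Let $Z$ be the matrix with an indeterminate $Z_{xy}$ at each $xy\in\vec E$ and zeros elsewhere. Define $a(m)\ge0$, for $m\in\NN^{\vec E}$, by
\[
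\sum_m a(m)Z^m=\det(I-Z_U)^{-\alpha}=\exp\Big(\alpha\sum_{j\ge1}\frac{\operatorname{tr}Z_U^j}{j}\Big).
\]
For $\alpha=0$ this means $a(m)=1_{\{m=0\}}$.

\begin{definition}
A \emph{scheme from $x$} is a pair $\xi=(\gamma,m)$, where $\gamma$ is a finite path from $x$ to $o$ and $a(m)>0$. The path may visit $o$ several times, and may have no jump if $x=o$. Let $n(vy)$ be $m(vy)$ plus the number of jumps of $\gamma$ along $vy$. Put
\[d(v)=n(v)+\alpha\quad(v\in U),\qquad d(o)=n(o)+1,\]
and
\begin{equation}\label{e:Psi}
\wt_\lambda(\xi)=a(m)\,C^n\prod_{v\in V}g_{d(v)}(\lambda_v),\qquad
\Psi_x(\lambda)=\sum_{\xi\text{ from }x}\wt_\lambda(\xi).
\end{equation}
For $e=\{x,y\}$ put $N_e=n(xy)+n(yx)$. The \emph{Dirichlet rule} assigns holding times to $\gamma$, independently for different vertices. If $\gamma$ visits $v$ exactly $r$ times, its holding times there are $\lambda_v$ times the first $r$ coordinates of a Dirichlet$(1,\dots,1,d(v)-r)$ vector.
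\end{definition}

The series converges by Lemma \ref{l:lap}, and it does not involve the killing rates. Let $\mathfrak R=\{\lambda:\Psi_o(\lambda)>0\}$. For $\alpha>0$ these are the positive fields. For $\alpha=0$ they are the fields whose support contains $o$ and is strongly connected.

For $\lambda\in\mathfrak R$ and a path $\omega$, let $\Lambda_t(v)=\lambda_v-\int_0^t1_{\{\omega_s=v\}}\dd s$ be the remaining field. The \emph{repelling jump process} starts from $o$ and obeys the following rules while at $x$.
\begin{itemize}
\item It jumps to $y$ at rate
\begin{equation}\label{e:rate}
C_{xy}\,\frac{\Psi_y(\Lambda_t)}{\Psi_x(\Lambda_t)}.
\end{equation}
\item If $x\ne o$ and $\Lambda_t(x)$ reaches $0$, it jumps at once, choosing $y$ with probability proportional to $C_{xy}\Psi_y(\Lambda_t)$.
\item If $x=o$ and $\Lambda_t(o)$ reaches $0$, it stops.
\end{itemize}
Rates are understood as hazard rates of the next jump. The rules thus prescribe the law of each holding time and each jump in turn.

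\begin{theorem}\label{t:finite}
Let $V$ be finite or $\alpha=0$. For every $\lambda\in\mathfrak R$ the repelling jump process is well defined, makes finitely many jumps and stops at $o$. The second rule is used only if $\alpha=0$. The laws $\PP^\lambda$ of these processes, for $\lambda_o=u$, form a version of the conditional law of $X_{[0,\tau_u]}$ given $\phi^{(u)}=\lambda$. This version is continuous among fields with a given support.
\end{theorem}

Now let $V$ be infinite, and let $V_k\uparrow V$ be finite sets containing $o$. The print on $V_k$ of the unconditioned chain is a chain with jump rates
\[C^k_{xy}=\sum_zC_{xz}\,\PP_z(\text{the first point of $V_k$ visited is }y),\qquad x\ne y.\]
Let $\Psi^k$ be the functions \eqref{e:Psi} of this chain, evaluated at the restriction of a field to $V_k$.

\begin{theorem}\label{t:infinite}
Let $V$ be infinite and $\alpha>0$. For almost every value $\lambda$ of $\phi^{(u)}$ the following holds. Let $\omega_{[0,t]}$ be any path from $o$ with finitely many jumps, such that $t>0$ is not a jump time and $\Lambda_t>0$. Then for $x=\omega_t$ and $xy\in\vec E$ the limit
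\[
C_{xy}\lim_{k\to\infty}\frac{\Psi^k_y(\Lambda_t)}{\Psi^k_x(\Lambda_t)}
\]
exists in $(0,\infty)$. The process with these rates, stopped when $\Lambda_t(o)=0$, makes finitely many jumps and has the law of $X_{[0,\tau_u]}$ given $\phi^{(u)}=\lambda$.
\end{theorem}

\begin{proposition}\label{p:local}
Let $V$ be finite, and suppose that $yx\in\vec E$ whenever $xy\in\vec E$.
\begin{enumerate}
\item[(i)] Suppose that removing the edge $\{x,y\}$ separates $y$ from $o$. Put $C^*=\sqrt{C_{xy}C_{yx}}$ and $z=2C^*\sqrt{\lambda_x\lambda_y}$. If $\Psi_x(\lambda)>0$ and $\lambda_y>0$, then
\[
C_{xy}\frac{\Psi_y(\lambda)}{\Psi_x(\lambda)}=C^*\sqrt{\frac{\lambda_y}{\lambda_x}}\,\frac{I_\alpha(z)}{I_{\alpha-1}(z)}.
\]
\item[(ii)] If $\alpha>0$ and the underlying undirected graph has a cycle, then for some edge $xy$ the ratio $\Psi_y/\Psi_x$ is not a function of $(\lambda_x,\lambda_y)$ alone.
\end{enumerate}
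\end{proposition}

On a tree, (i) gives back the rates of \cite[Theorem 2.8]{LZ}. For an infinite tree, take the $V_k$ to be subtrees; the ratios then do not depend on $k$.

\subsection{Inversion of percolation Ray-Knight identity}
Let $V$ be finite, the rates symmetric and $0<\alpha<1$. For an edge $e=\{x,y\}$ put
\[
\kappa_e(\lambda)=\frac{2(z/2)^{1-\alpha}}{\Gamma(1-\alpha)}K_{1-\alpha}(z),\qquad z=2C_{xy}\sqrt{\lambda_x\lambda_y}.
\]
As a function of $z$, this decreases from $1$ to $0$. It is the probability that the field of the metric graph has a zero on an uncrossed edge \cite[Lemma 4.2]{LZ}.

Give the edges independent marks $\upsilon_e$, uniform on $[0,1]$. Let $\cO_t$ be the set of edges $e$ that are crossed by $\cL^{(0)}$ or by $X_{[0,t]}$, or that satisfy $\upsilon_e>\kappa_e(\phi^{(0)}+L(t,\cdot))$. We call these edges open. While $X$ is at $x$, a closed edge $e\ni x$ opens without a jump at rate $-\partial_x\log\kappa_e$, where $\partial_x=\partial/\partial\lambda_x$. On a tree this is the process of \cite[\S4.1]{LZ}. The set $\cO_{\tau_u}$ is obtained from the soup together with the path by the same rule that produces $\cO_0$ from the soup alone. This is the percolation Ray-Knight identity.

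For a set $O$ of edges, sum over the schemes from $x$ with $N_e=0$ for all $e\notin O$, and set
\[
\Psi^O_x(\lambda)=\sum_\xi\wt_\lambda(\xi)\prod_{e\in O:\,N_e=0}\big(1-\kappa_e(\lambda)\big).
\]

\begin{theorem}\label{t:perc}
Given $\phi^{(u)}=\lambda$ and $\cO_{\tau_u}$, the time reversal of $(X_t,\cO_t)_{t\le\tau_u}$ starts from $(o,\cO_{\tau_u})$ and stops when $\Lambda_t(o)=0$. For each $e=\{x,y\}\in O$ it moves from $(x,O)$
\[
\begin{array}{lll}
\text{to }(y,O)&\text{at rate}& C_{xy}\,\Psi^O_y/\Psi^O_x,\\[3pt]
\text{to }(y,O\setminus e)&\text{at rate}& C_{xy}\,\kappa_e\,\Psi^{O\setminus e}_y/\Psi^O_x,\\[3pt]
\text{to }(x,O\setminus e)&\text{at rate}& (-\partial_x\kappa_e)\,\Psi^{O\setminus e}_x/\Psi^O_x,
\end{array}
\]
where all functions are evaluated at $\Lambda_t$. There are no other transitions.
\end{theorem}

\subsection{Mesh limit on metric graphs}\label{s:meshstatement}
Let the rates be symmetric and $\alpha\ge0$. The graph may be infinite. The metric graph $\widetilde G$ is obtained by giving each edge the length $1/(2C_{xy})$. Let $B$ be Brownian motion on $\widetilde G$, started from $o$ and conditioned to survive until its local time at $o$ reaches $u$, at time $\tau^B_u$. Let $\widetilde\phi^{(u)}$ be the sum of its local times at that moment and the field of an independent Brownian loop soup with intensity $\alpha$ avoiding $o$. This field is continuous. The prints of $B$ and of the soup on the vertices of any subdivision of $G$ are the chain and the soup with rates $1/(2\times\text{length})$; see \cite[\S2]{Lup}.

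Let $\lambda\ge0$ be continuous on $\widetilde G$, with $\lambda(o)>0$. Its \emph{cluster} $\cC$ is the component of $o$ in $\{\lambda>0\}$. We assume that $\cC$ is \emph{bounded}, meaning that it meets finitely many edges. For $\lambda=\widetilde\phi^{(u)}$ this holds almost surely if $G$ is finite or if $\alpha=0$. The completion $\overline\cC$ of $\cC$ in its path metric is compact and maps naturally into $\widetilde G$.

A \emph{frame} is a finite set $F\subset\cC$ containing all vertices of $G$ that lie in $\cC$. Each component of $\cC\setminus F$ is an interval. We call it a \emph{link} if both its ends are in $F$; otherwise it runs from a point of $F$ to a zero of $\lambda$. The links make $F$ a connected graph, in which a link $e$ has rate $1/(2|e|)$ in both directions. A \emph{mesh} is an increasing sequence of frames $F_k$ whose union is dense in $\cC$. Let $\pi_k:\cC\to F_k$ send each point to a nearest point of $F_k$. For a path $Z$ on $F_k$, let $\overline Z$ be obtained by multiplying each holding time at $x$ by the length of $\pi_k^{-1}(x)$. All paths stay at $o$ after their lifetime.

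Define the transform
\begin{equation}\label{e:N}
(\cN f)(\mu)=\Gamma(\mu+1)f(\mu)+\sum_{j\ge1}(-1)^j\frac{(\mu+2j)\Gamma(\mu+j)}{j!}f(\mu+2j),\qquad\mu>-1,
\end{equation}
and for $t>0$ put
\[w_t=\cN\big(\mu\mapsto e^{-t\mu^2/2}\big).\]
We extend $w_t$ to $\mu=-1$ by continuity:
\[
w_t(-1)=(2t-1)e^{-t/2}+\sum_{j\ge2}(-1)^j\frac{2j-1}{j(j-1)}e^{-t(2j-1)^2/2}.
\]

\begin{definition}\label{d:Pi}
For a link $e$ of a frame $F$, let $t_e=\int_e\mathrm dx/\lambda(x)$. Choose a scheme from $o$ on $F$ with probability proportional to
\begin{equation}\label{e:Pi}
a(m)\prod_{e}w_{t_e}(N_e+\alpha-1)\prod_{v\in F}\frac1{\Gamma(d(v))},
\end{equation}
and apply the Dirichlet rule. We denote the law of the resulting path by $\Pi^\lambda_F$.
\end{definition}

We check in \S\ref{s:prints} that the weights \eqref{e:Pi} are non-negative and have a finite positive sum.

\begin{theorem}\label{t:mesh}
Let $\alpha\ge0$, and let $\lambda\ge0$ be any continuous function on $\widetilde G$ with $\lambda(o)>0$ and bounded cluster. Let $(F_k)$ be a mesh, and let $X^k$ be the repelling jump process on $F_k$ with field $\lambda|_{F_k}$.
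\begin{enumerate}
\item[(i)] For each $j$, the law of the print of $X^k$ on $F_j$ converges in total variation to $\Pi^\lambda_{F_j}$.
\item[(ii)] The processes $\overline{X^k}$ converge weakly, for the uniform topology, to a continuous process $W^\lambda$ on $\overline\cC$ whose law does not depend on the mesh. If $Y^k$ has law $\Pi^\lambda_{F_k}$, then $\overline{Y^k}$ also converges to $W^\lambda$.
\item[(iii)] Let $\lambda'$ be another such function, possibly on another metric graph. If a homeomorphism $f:\cC\to\cC'$ preserves the root and carries $\mathrm dx/\lambda$ to $\mathrm dx/\lambda'$, then $f(W^\lambda)$ and $W^{\lambda'}$ have the same law up to time parametrization.
\item[(iv)] On the event that the cluster of $\widetilde\phi^{(u)}$ is bounded, $W^\lambda$ has the conditional law of $B_{[0,\tau^B_u]}$ given $\widetilde\phi^{(u)}=\lambda$.
\end{enumerate}
\end{theorem}

Part (iii) extends the covariance property of \cite{WY,AHS,Dre} from the line to graphs with cycles. When $G$ is finite and $\lambda>0$, the unparametrized path depends on $\lambda$ only through one number per edge.

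\begin{remark}
If $F$ consists of $o$ and one other point, and $t=t_e$, then under $\Pi^\lambda_F$ the number of round trips equals $j$ with probability
\[e^{t(\alpha-1)^2/2}\,\frac{w_t(2j+\alpha-1)}{j!\,\Gamma(j+\alpha)}.\]
This is the law of the number of lines of descent at time $4t$ in Kingman's coalescent with mutation parameter $\alpha$ \cite{Tav}. For $\alpha=0$ it agrees with \cite{Ald}.
\end{remark}

\section{Inverting Ray-Knight identity}\label{s:rk}

\subsection{The representation of the inversion by schemes}

\begin{lemma}\label{l:lap}
The series \eqref{e:Psi} converges locally uniformly among fields with a given support. If $V$ is finite and all coordinates of $s$ are large, then
\begin{equation}\label{e:transform}
\int e^{-\langle s,\lambda\rangle}\Psi_x(\lambda)\,\nu^{\otimes V}(\mathrm d\lambda)=\det\big((s-C)_U\big)^{-\alpha}\,(s-C)^{-1}_{xo}.
\end{equation}
\end{lemma}

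\begin{proof}
The left side equals $\sum_\xi a(m)C^n\prod_vs_v^{-d(v)}$. The sum over $m$ gives $\det((I-s^{-1}C)_U)^{-\alpha}$, the sum over $\gamma$ gives $(I-s^{-1}C)^{-1}_{xo}$, and the remaining factor is $s_o^{-1}\prod_{v\in U}s_v^{-\alpha}$. This proves \eqref{e:transform}. The quantity $s^dg_d(l)$ is bounded in $d$, locally uniformly in $l>0$, so a multiple of this convergent sum dominates \eqref{e:Psi}. If $V$ is infinite and $\alpha=0$, only paths inside the finite support of $\lambda$ contribute, and the same bound applies.
\end{proof}

Let $\MM^\lambda_x$ be the measure that gives weight $\wt_\lambda(\xi)$ to each scheme from $x$ and then assigns holding times by the Dirichlet rule. Its total mass is $\Psi_x(\lambda)$. The jump chain of $X_{[0,\tau_u]}$ and the numbers of jumps of $\cL^{(0)}$ along the edges form a random scheme from $o$.

\begin{proposition}\label{p:scheme}
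Let $V$ be finite or $\alpha=0$. Given $\phi^{(u)}=\lambda$, the scheme and the holding times of $X$ have law $\MM^\lambda_o/\Psi_o(\lambda)$. If $V$ is finite and there is no killing, the joint density of the scheme and $\phi^{(u)}|_U$ is
\begin{equation}\label{e:density}
\det\big((q-C)_U\big)^{\alpha}e^{-\langle q,\lambda\rangle}\wt_\lambda(\xi),\qquad\lambda_o=u.
\end{equation}
\end{proposition}

\begin{proof}
Put $P_{xy}=C_{xy}/q_x$. We use the standard description of the soup \cite{LJ,CLJ}. Its numbers of jumps equal $m$ with probability $\det(I-P_U)^\alpha a(m)P^m$, by the exponential formula for Poisson processes. Given the discrete loops, each visit to $v$ lasts an independent exponential time with rate $q_v$. The one-point loops at $v$ add an independent Gamma$(\alpha,q_v)$ time.

Before conditioning on survival, $X$ reaches $\tau_u$ with jump chain $\gamma$ with probability
\[P^\gamma\, e^{-q_ou}\frac{(q_ou)^{n(o)}}{n(o)!}=P^\gamma\, q_o^{n(o)}e^{-q_ou}g_{d(o)}(u),\]
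where $P^\gamma$ is the product of the transition probabilities along $\gamma$. Given $\gamma$, the holding times at $o$ are uniform spacings of $[0,u]$, and the other holding times are independent exponentials.

Given the scheme, the variables $\phi^{(u)}(v)$, $v\in U$, are therefore independent with laws Gamma$(d(v),q_v)$. Given these variables as well, the holding times follow the Dirichlet rule. These two facts also hold when $V$ is infinite and $\alpha>0$.

Multiplying the probabilities by the Gamma densities gives \eqref{e:density}, where the determinant factor is $1$ if $\alpha=0$. Conditioning on survival only divides by a constant. Bayes' formula finishes the proof.
\end{proof}

\subsection{The representation of the inversion as a repelling jump process}
Fix $x$ with $\lambda_x>0$, and write $\lambda^s=\lambda-s1_{\{x\}}$.

\begin{lemma}\label{l:step}
\begin{enumerate}
\item[(a)] Let $s<\lambda_x$. Restrict $\MM^\lambda_x$ to the event that the first holding time exceeds $s$, and delete the first $s$ units of time. The result is $\MM^{\lambda^s}_x$.
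\item[(b)] Under $\MM^\lambda_x$, the joint measure of the time $s\in(0,\lambda_x]$ of the first jump, its target $y$, and what remains after it is
\[C_{xy}\,\big(\mathrm ds+\delta_{\lambda_x}(\mathrm ds)\big)\,\MM^{\lambda^s}_y .\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a scheme from $x$ and put $d=d(x)\ge1$. The first holding time $H$ satisfies $\PP(H>s)=(1-s/\lambda_x)^{d-1}$ for $s<\lambda_x$, and $H=\lambda_x$ if $d=1$. Hence
\begin{align*}
g_d(\lambda_x)\,\PP(H>s)&=g_d(\lambda_x-s),\\
g_d(\lambda_x)\,\PP(H\in\mathrm ds)&=g_{d-1}(\lambda_x-s)\big(\mathrm ds+\delta_{\lambda_x}(\mathrm ds)\big).
\end{align*}
Given $H>s$, or given $H=s$, the remaining holding times follow the Dirichlet rule for $\lambda^s$. This proves (a). Deleting the first step is a bijection from the schemes that begin with $xy$ onto the schemes from $y$. It lowers $d(x)$ by one and divides $C^n$ by $C_{xy}$. This proves (b).
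\end{proof}

\begin{proof}[Proof of Theorem \ref{t:finite}]
Suppose $\Psi_x(\lambda)>0$. Positivity of $\Psi_x$ depends only on the support, so $\Psi_x(\lambda^s)>0$ for $s<\lambda_x$. Apply Lemma \ref{l:step} to $\MM^\lambda_x/\Psi_x(\lambda)$. The first holding time has survival function $\Psi_x(\lambda^s)/\Psi_x(\lambda)$, and a jump to $y$ at time $s<\lambda_x$ has density $C_{xy}\Psi_y(\lambda^s)/\Psi_x(\lambda)$. The ratio of the two is \eqref{e:rate}.

A jump to $y$ at time $\lambda_x$ has probability $C_{xy}\Psi_y(\lambda^{\lambda_x})/\Psi_x(\lambda)$. Since $g_d(0)=1_{\{d=0\}}$, this vanishes unless $\alpha=0$ and $x\ne o$. A path that starts from $x\neq o$ does jump by time $\lambda_x$. This gives the second and third rules.

After a jump to $y$ at time $s$ we have $\Psi_y(\lambda^s)>0$ almost surely, and the future has law $\MM_y^{\lambda^s}/\Psi_y(\lambda^s)$. By induction on the jumps, the path under $\MM^\lambda_o/\Psi_o(\lambda)$ is the repelling jump process. It has finitely many jumps and ends at $o$ by construction. Proposition \ref{p:scheme} identifies it as the conditional law, and Lemma \ref{l:lap} gives the continuity.
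\end{proof}

\subsection{Infinite graphs}

\begin{proof}[Proof of Theorem \ref{t:infinite}]
Fix a path $\eta=(x_0,\dots,x_j)$ with $x_0=o$. Let $\eta(v)$ be its number of exits from $v$, and $C^\eta$ the product of the rates along it. Let $h=(h_0,\dots,h_j)$ satisfy $h_i>0$ for $i<j$ and $h_j\ge0$. Put $\ell=\sum_ih_i1_{\{x_i\}}$ and assume $\ell<\lambda$.

Consider the event that the first $j$ jumps of $X_{[0,\tau_u]}$ follow $\eta$, after holding times in $\mathrm dh_0,\dots,\mathrm dh_{j-1}$, and that the next holding time exceeds $h_j$. Given the scheme and $\phi^{(u)}=\lambda$, the computation in Lemma \ref{l:step} shows that its density is
\[
D=1_{\{\gamma\text{ begins with }\eta\}}\prod_{v\in\eta}\frac{g_{d(v)-\eta(v)}(\lambda_v-\ell_v)}{g_{d(v)}(\lambda_v)}.
\]
This depends on the scheme only through the discrete variable
\[\zeta=\big(1_{\{\gamma\text{ begins with }\eta\}},\,(d(v))_{v\in\eta}\big).\]
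It is bounded in $\zeta$, locally uniformly in $h$. Indeed, if $\eta(v)>0$ then $\ell_v>0$, and the factor at $v$ is a polynomial in $d(v)$ times $(1-\ell_v/\lambda_v)^{d(v)}$. If $\eta(v)=0$, the factor is at most $1$.

Let $f^k_\eta(h)$ and $f_\eta(h)$ be the averages of $D$ under the conditional laws of $\zeta$ given $\phi^{(u)}|_{V_k}$ and given $\phi^{(u)}$. They are the corresponding conditional densities of our event, and they are continuous in $h$. By martingale convergence, the first conditional law tends to the second in total variation, almost surely. There are countably many $\eta$. So for almost every $\lambda$ we have $f^k_\eta(h)\to f_\eta(h)$ for all $\eta$ and $h$.

Let $k$ be so large that $V_k$ contains $\eta$ and its neighbours. Then $C^k_{vy}=C_{vy}$ for $v\in\eta$, and our event can be read from the print of $X$ on $V_k$. Taking the print restricts the Green function. By \eqref{e:lap}, $\phi^{(0)}|_{V_k}$ is therefore distributed as the soup field of the print. Proposition \ref{p:scheme} and Lemma \ref{l:step}, applied on $V_k$, give
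\[f^k_\eta(h)=C^\eta\,\frac{\Psi^k_{x_j}(\lambda-\ell)}{\Psi^k_o(\lambda)}\]
for almost every $\lambda$ and, by continuity, every $h$.

The limit $f_\eta$ is positive. Indeed, $m$ is independent of $\gamma$, and given $m$, a change of $\gamma$ alters finitely many of the positive shape parameters of the independent Gamma variables $\phi^{(u)}(v)$. So the laws of $\phi^{(u)}$ given the different values of $\gamma$ are equivalent. Hence every finite path from $o$ to $o$ has positive conditional probability, almost surely, and $\eta$ extends to such a path.

For $h_j>0$, the conditional hazard rate of a jump to $y$ is $f_{\eta y}(h,0)/f_\eta(h)$, where $\eta y$ is $\eta$ followed by $y$. This ratio is the limit in the theorem. Since $\alpha>0$, the Dirichlet rule produces no jump at a moment when a local time runs out, so these rates determine the conditional law. The number of jumps is finite because this is true of $X_{[0,\tau_u]}$.
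\end{proof}

\subsection{Bridges and cycles}

\begin{proof}[Proof of Proposition \ref{p:local}]
(i) Let $A\ni x,o$ and $A'\ni y$ be the two sides of the edge. Let $\Psi^A$ and $\Psi^{A'}$ refer to these subgraphs, with roots $o$ and $y$. Put $M=s-C$, $c=C_{xy}C_{yx}$ and $\theta=(M_{A'}^{-1})_{yy}$.

By the Schur complement formula, the transform \eqref{e:transform} of $\Psi_x$ equals $(\det M_{A'})^{-\alpha}$ times the transform of $\Psi^A_x$ with $s_x$ replaced by $s_x-c\theta$. The transform of $\Psi_y$ has the extra factor $C_{yx}\theta$. Also $\det M_{A'}=\theta^{-1}\det M_{A'\setminus y}$. Thus the transform of $\Psi_x$ in the variables of $A'$ alone is
\[\Psi^A_x\sum_{j\ge0}\frac{(c\lambda_x)^j}{j!}\,\theta^{j+\alpha}(\det M_{A'\setminus y})^{-\alpha}.\]
We have $\theta=(s_y-b)^{-1}$, where $b$ does not depend on $s_y$. So $\theta^d$ is the transform in $\lambda_y$ of $g_d(\lambda_y)e^{b\lambda_y}$. Comparing with \eqref{e:transform} for $A'$, which is the case $d=1$, we see that $\theta^d(\det M_{A'\setminus y})^{-\alpha}$ is the transform of a function equal to $g_d(\lambda_y)\Psi^{A'}_y$ for $\lambda_y>0$. Summing over $j$ gives
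\begin{equation}\label{e:bridge}
\begin{aligned}
\Psi_x&=\Psi^A_x\,\Psi^{A'}_y\,\lambda_y^{\alpha-1}(z/2)^{1-\alpha}I_{\alpha-1}(z),\\
\Psi_y&=C_{yx}\,\Psi^A_x\,\Psi^{A'}_y\,\lambda_y^{\alpha}(z/2)^{-\alpha}I_{\alpha}(z).
\end{aligned}
\end{equation}
By continuity these hold for all $\lambda$ with $\lambda_x,\lambda_y>0$, and (i) follows.

(ii) The functions $f_v=\Psi_v/\prod_{v'\in U}g_\alpha(\lambda_{v'})$ are everywhere convergent power series with non-negative coefficients, and $\lambda_v$ divides $f_v$ if $v\ne o$. Among the vertices that lie on cycles, let $x$ be nearest to $o$, and let $y$ be a neighbour of $x$ on a cycle. A shortest path from $x$ to $o$ then avoids $y$ and all neighbours of $y$ other than $x$. Keeping the schemes with $n(y)=1$, we find
\[
\lim_{\lambda_y\to0}\frac{\alpha}{\lambda_y}\frac{\Psi_y}{\Psi_x}=C_{yx}+\sum_{v\ne x}C_{yv}\frac{f_v}{f_x}\Big|_{\lambda_y=0}.
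\]
The last sum is positive, because the other neighbour of $y$ on the cycle is joined to $o$ by a path avoiding $y$. It tends to $0$ when $\lambda_v\to0$ for all neighbours $v\ne x$ of $y$, because then $f_v\to0$ while $f_x$ stays bounded below. So $\Psi_y/\Psi_x$ depends on these $\lambda_v$.
\end{proof}

\section{Inverting percolation Ray-Knight identity}\label{s:perc}

\begin{proof}[Proof of Theorem \ref{t:perc}]
Since the rates are symmetric, reversing the path preserves $\MM^\lambda_o$. Given $\phi^{(u)}=\lambda$, the reversed path therefore also has law $\MM^\lambda_o/\Psi_o(\lambda)$. Along the reversed path, an edge $e$ is open at time $t$ if and only if it is used by $m$, or is crossed by the path after time $t$, or satisfies $\upsilon_e>\kappa_e(\Lambda_t)$. The set of open edges decreases with $t$.

Define $\MM^{\lambda,O}_x$ as follows. Restrict $\MM^\lambda_x$ to the schemes that use only edges of $O$, add independent uniform marks on $O$, and restrict further to the event that all edges of $O$ are open at time $0$. This measure has mass $\Psi^O_x(\lambda)$. If the initial open set is $O$, then each $e\notin O$ is unused, stays closed, and contributes the constant factor $\kappa_e(\lambda)$. So the conditional law in the theorem is $\MM^{\lambda,O}_o/\Psi^O_o(\lambda)$.

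Now decompose $\MM^{\lambda,O}_x$ at the first transition. An edge that is open at time $s$ was open before $s$. By Lemma \ref{l:step}(a), the event that nothing changes up to time $s$ thus has mass $\Psi^O_x(\lambda^s)$. For each $e=\{x,y\}\in O$ there are three possible transitions at a time in $\mathrm ds$.
\begin{itemize}
\item The path jumps along $e$ and all edges of $O$ stay open. By Lemma \ref{l:step}(b), the measure of what remains is $C_{xy}\dd s\;\MM^{\lambda^s,O}_y$.
\item The path jumps along $e$ and $e$ closes. Then the remaining scheme does not use $e$, we have $\upsilon_e\le\kappa_e(\lambda^s)$, and the other edges of $O$ are open. The measure is $C_{xy}\kappa_e(\lambda^s)\dd s\;\MM^{\lambda^s,O\setminus e}_y$.
\item The edge $e$ closes without a jump. Then the scheme does not use $e$, we have $\upsilon_e=\kappa_e(\lambda^s)$, and the other edges of $O$ are open. By Lemma \ref{l:step}(a), the measure is $-\partial_x\kappa_e(\lambda^s)\dd s\;\MM^{\lambda^s,O\setminus e}_x$.
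\end{itemize}
Edges not containing $x$ cannot change, other coincidences have measure zero, and there is no jump at time $\lambda_x$ because $\alpha>0$. Dividing the three masses by $\Psi^O_x(\lambda^s)$ gives the stated rates. After each transition the future has a law of the same form, and the number of transitions is finite. The theorem follows by induction.
\end{proof}

\section{Mesh limits of repelling jump processes}\label{s:mesh}

We keep the setting of \S\ref{s:meshstatement}.

\subsection{Reduction of a chain to one edge}
For $z=(z_1,\dots,z_r)\in(0,\infty)^r$ put
\[b_z(\mu)=\prod_{i=1}^r\frac{I_\mu(z_i)}{I_0(z_i)},\qquad v_z=\cN b_z .\]

\begin{lemma}\label{l:series}
The function $v_z$ is positive, extends continuously to $\mu=-1$, and satisfies
\begin{equation}\label{e:conv}
\sum_{j\ge0}\frac{v_z(\mu+2j)}{j!\,\Gamma(\mu+j+1)}=b_z(\mu),\qquad\mu>-1.
\end{equation}
Let $F\subset F'$ be frames. For a link $e$ of $F$, let $x_0,\dots,x_r$ be the points of $F'$ along its closure, and let $z(e)$ have coordinates $z_i=\sqrt{\lambda(x_{i-1})\lambda(x_i)}/|x_{i-1}x_i|$. Then the print on $F$ of the repelling jump process on $F'$ has the law in Definition \ref{d:Pi}, with $w_{t_e}$ replaced by $v_{z(e)}$.
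\end{lemma}

\begin{proof}
\emph{Step 1: the field inside a link.} Consider the unconditioned chain and soup on $F'$, without killing. The graph $F'$ is obtained from $F$ by replacing links by chains and attaching some dangling chains. We use the excursion decomposition with respect to $F$; see \cite[Chapter 7]{LJ} and \cite[\S2]{Lup}. The prints on $F$ are the chain and the soup of the graph $F$. Given these prints, the fields inside different chains are independent. On a dangling chain, the law of the field depends only on its value at the point of attachment. Inside a link $e$, the field is the sum of independent contributions from
\begin{itemize}
\item the loops contained in the interior of $e$;
\item the excursions that return to the end they started from, which form Poisson processes with intensities proportional to the values of the field at the two ends;
\item the $N_e$ crossings of $e$.
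\end{itemize}

Write $\lambda_i=\lambda(x_i)$, and $C_i$ for the rate between $x_{i-1}$ and $x_i$. Suppose $r\ge2$, and let $Q$ be the tridiagonal matrix $q-C$ on $\{x_1,\dots,x_{r-1}\}$. The field of a crossing, in either direction, has Laplace transform
\[\frac{(Q+\chi)^{-1}_{1,r-1}}{Q^{-1}_{1,r-1}}=\frac{\det Q}{\det(Q+\chi)}.\]
The interior loops give the $\alpha$-th power of the same ratio. Put $\beta=\alpha+N_e$ and $R=(Q+\chi)^{-1}-Q^{-1}$. The field inside $e$ then has Laplace transform
\[
\Big(\frac{\det Q}{\det(Q+\chi)}\Big)^{\beta}\exp\big(\lambda_0C_1^2R_{1,1}+\lambda_rC_r^2R_{r-1,r-1}\big).
\]
Let $p_\beta$ be its density on $(0,\infty)^{r-1}$. Expand in powers of the $(Q_{ii}+\chi_i)^{-1}$ and invert term by term, as in Lemma \ref{l:lap}. Up to a positive continuous factor, $p_\beta$ is a series in the functions $\prod_ig_{n_i+\beta}(\lambda_i)$, whose coefficients are polynomials in $\beta,\lambda_0,\lambda_r$ with non-negative coefficients. The bound used in Lemma \ref{l:lap} gives locally uniform convergence. So $p_\beta$ is positive, and jointly continuous in $\beta\ge0$ and $\lambda_0,\dots,\lambda_r>0$. For $r=1$ put $p_\beta=1$.

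\emph{Step 2: computation of $p_\beta$.} Consider the chain $x_0,\dots,x_r$ on its own, with root $x_0$, with $u=\lambda_0$ and with intensity $\mu+1>0$. By \eqref{e:density} and repeated use of \eqref{e:bridge}, its field has density
\[
(\lambda_r/\lambda_0)^{\mu/2}\prod_{i=1}^rC_ie^{-C_i(\lambda_{i-1}+\lambda_i)}I_\mu(z_i).
\]
Here we used that the determinant in \eqref{e:density} equals $\prod_iC_i$. Put $C_e=1/(2|e|)$ and $J_e=C_e\sqrt{\lambda_0\lambda_r}$. Apply \eqref{e:density} to the print on $\{x_0,x_r\}$, and apply Step 1 with $N_e=2j$. The same density is then equal to
\[
(\lambda_r/\lambda_0)^{\mu/2}\,C_ee^{-C_e(\lambda_0+\lambda_r)}\sum_{j\ge0}\frac{J_e^{\mu+2j}}{j!\,\Gamma(\mu+j+1)}\,p_{\mu+2j+1}.
\]
Hence there is a positive continuous function $c$ of $(\lambda_0,\dots,\lambda_r)$, independent of $\mu$, such that
\begin{equation}\label{e:vp}
v(\mu):=c\,J_e^{\mu}\,p_{\mu+1}
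\end{equation}
satisfies \eqref{e:conv} for each $\mu$ and almost every $\lambda$.

The term $j=0$ of \eqref{e:conv} gives
\begin{equation}\label{e:vbound}
0<v(\mu)\le\Gamma(\mu+1)b_z(\mu)\le(z_1/2)^\mu,\qquad\mu\ge0.
\end{equation}
The last inequality uses $I_\mu\le I_0$ and $\Gamma(\mu+1)I_\mu(z)\le(z/2)^\mu I_0(z)$. By continuity, \eqref{e:vbound} holds for all positive $\lambda$. So the series in \eqref{e:conv} converges locally uniformly in $\lambda$, and \eqref{e:conv} holds for all positive $\lambda$. Lemma \ref{l:neumann} now gives $v=v_z$ on $(-1,\infty)$, and \eqref{e:vp} provides the continuous extension to $-1$. Every positive vector $z$ arises from some chain, so the first assertion is proved.

\emph{Step 3: conditioning.} We return to $F'$. By Step 1 and Bayes' formula, given a positive field on $F'$, the scheme of the prints on $F$ has probability proportional to $\wt_\lambda(\xi)\prod_ep_{\alpha+N_e}$. The holding times still follow the Dirichlet rule. A scheme from $o$ satisfies $2n(x)=\sum_{e\ni x}N_e$, so
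\[C^n\prod_{x\in F}\lambda(x)^{n(x)}=\prod_eJ_e^{N_e}.\]
Together with \eqref{e:vp}, this gives the stated weights for almost every positive field on $F'$. Both laws are continuous in the field, by Theorem \ref{t:finite} on one side and by \eqref{e:vbound} and Lemma \ref{l:lap} on the other. So they agree for every positive field.
\end{proof}

\subsection{Convergence of prints}\label{s:prints}
Lemma \ref{l:lap}, applied with constant rates $K$ and $\lambda\equiv1$, shows that for every frame and every $K$,
\begin{equation}\label{e:dom}
\sum_\xi a(m)\prod_eK^{N_e}\prod_{v\in F}\frac1{\Gamma(d(v))}<\infty .
\end{equation}
By Lemma \ref{l:limit}, the weights \eqref{e:Pi} are therefore non-negative and summable. By \eqref{e:wconv} with $\mu=\alpha+1$, for each link $e$ there is an even $N_e\ge2$ with $w_{t_e}(N_e+\alpha-1)>0$. Some Euler circuit from $o$ crosses each link $N_e/2$ times in each direction. Together with $m=0$ it forms a scheme of positive weight. So $\Pi^\lambda_F$ is well defined.

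The \emph{normalized} form of a path on a frame consists of its jump chain and its holding times, those at $x$ being divided by $\lambda(x)$. Its law given the scheme does not depend on $\lambda$. We say that random paths $Z^k$ on $F_k$ have property (P) if the following holds.
\begin{itemize}
\item[(P)] Let $F$ be a frame, and let $F^{(k)}\subset F_k$ be frames with the same cardinality that converge to $F$ point by point. Identify $F^{(k)}$ with $F$. Then the normalized print of $Z^k$ on $F^{(k)}$ converges in total variation to the normalized form of $\Pi^\lambda_F$.
\end{itemize}

\begin{lemma}\label{l:P}
The sequences $X^k$ and $Y^k$ of Theorem \ref{t:mesh} have property \textup{(P)}.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:series} to $F^{(k)}\subset F_k$. Near the closure of a link $e$ of $F$, the function $\lambda$ is continuous and bounded below. So $\max_i1/z_i\to0$, and the Riemann sums $\sum_i1/z_i$ tend to $t_e$. By Lemma \ref{l:limit}, the weight of each scheme converges to \eqref{e:Pi}, and the weights are dominated by a multiple of the terms of \eqref{e:dom}. This proves (P) for $X^k$.

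It follows that the print of $Y^k$ on $F^{(k)}$ has law $\Pi^\lambda_{F^{(k)}}$, since both are the limit, as $n\to\infty$, of the print of $X^n$ on $F^{(k)}$. The weight $w_t(\mu)$ is continuous in $t$, and its bound in Lemma \ref{l:limit} is locally uniform in $t$. Dominated convergence gives (P) for $Y^k$.
\end{proof}

Taking $F^{(k)}=F=F_j$ proves Theorem \ref{t:mesh}(i).

\subsection{Convergence of paths}

\begin{proof}[Proof of Theorem \ref{t:mesh}\textup{(ii)} and \textup{(iii)}]
Let $Z^k$ be $X^k$ or $Y^k$. Its total local time at $x$ is at most $\lambda(x)$. So the lifetime of $\overline{Z^k}$ is at most $T:=|\cC|\sup_\cC\lambda$.

Fix $j$, and let $\gamma^k$ be the jump chain of the print of $Z^k$ on $F_j$. Let $0=S^k_0<S^k_1<\cdots$ be the times at which $\overline{Z^k}$ arrives at the successive points of $\gamma^k$. Let $\ell^k_i(x)$ be the local time of $Z^k$ at $x$ at the $i$-th arrival. Then
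\begin{equation}\label{e:S}
S^k_i=\int_\cC\ell^k_i(\pi_kx)\dd x .
\end{equation}

\emph{Step 1: the arrival times converge.} Fix a path $\gamma$ on $F_j$, and indices $i_1,\dots,i_p$ not exceeding its length. By \eqref{e:S},
\[
\EE\Big[1_{\{\gamma^k=\gamma\}}\prod_{l=1}^pS^k_{i_l}\Big]=\int_{\cC^p}\EE\Big[1_{\{\gamma^k=\gamma\}}\prod_{l=1}^p\ell^k_{i_l}(\pi_kx_l)\Big]\dd x_1\cdots\mathrm dx_p .
\]
For almost every $(x_1,\dots,x_p)$ these points are distinct and lie outside $F_j$. The integrand is the expectation of a bounded function of the print on $F_j\cup\{\pi_kx_1,\dots,\pi_kx_p\}$. By (P) and the continuity of $\lambda$, it converges to the corresponding expectation under $\Pi^\lambda_{F_j\cup\{x_1,\dots,x_p\}}$. So all these moments converge, by dominated convergence.

The times are bounded by $T$, and $\gamma^k$ converges in total variation. Hence $(\gamma^k,(S^k_i)_i)$ converges in law. The limit depends only on $\lambda$ and $F_j$.

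\emph{Step 2: the limiting times are distinct.} Work on the event $\{\gamma^k=\gamma\}$, and let $e$ be the link from $\gamma_i$ to $\gamma_{i+1}$. For $x\in e$ put
\[\Delta^k(x)=\ell^k_{i+1}(\pi_kx)-\ell^k_i(\pi_kx).\]
By (P), $(\gamma^k,\Delta^k(x))$ converges in law to a pair $(\gamma^\infty,\Delta(x))$. On $\{\gamma^\infty=\gamma\}$ we have $\Delta(x)>0$ almost surely, since it includes at least one holding time under $\Pi^\lambda_{F_j\cup\{x\}}$.

If $S^k_{i+1}-S^k_i<\varepsilon|e|/2$, then \eqref{e:S} shows that $\Delta^k\le\varepsilon$ on at least half of $e$. By Markov's inequality and Fatou's lemma,
\[
\limsup_k\PP\big(\gamma^k=\gamma,\ S^k_{i+1}-S^k_i<\varepsilon|e|/2\big)\le\frac2{|e|}\int_e\PP\big(\gamma^\infty=\gamma,\ \Delta(x)\le\varepsilon\big)\dd x .
\]
The right side tends to $0$ with $\varepsilon$. So the limiting times are strictly increasing.

\emph{Step 3: conclusion.} Let $Z^{k,j}_t$ be the last point of $F_j$ visited by $\overline{Z^k}$ up to time $t$. By Steps 1 and 2, $Z^{k,j}$ converges in law, as $k\to\infty$, in the Skorokhod space $D([0,T+1],\overline\cC)$. The uniform distance between $Z^{k,j}$ and $\overline{Z^k}$ is at most the largest length $\delta_j$ of a component of $\cC\setminus F_j$, and $\delta_j\to0$.

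The usual complete Skorokhod metric is bounded by the uniform distance. So the laws of $\overline{Z^k}$ form a Cauchy sequence for the associated Prokhorov metric, and they converge. The jumps of $\overline{Z^k}$ have size at most $\delta_k$. Hence the limit is continuous, and the convergence holds for the uniform topology.

The limit lies within Prokhorov distance $\delta_j$ of a law that depends only on $\lambda$ and $F_j$. It is therefore the same for $X^k$ and $Y^k$, and for any other mesh whose frames eventually contain each $F_j$. Any two meshes $(F_k)$ and $(F'_k)$ can be compared with $(F_k\cup F'_k)$. This proves (ii).

For (iii), choose a mesh whose image under $f$ is also a mesh. The map $f$ preserves the numbers $t_e$. So it carries the jump chain under $\Pi^\lambda_{F_k}$ to the jump chain under $\Pi^{\lambda'}_{f(F_k)}$. Join successive points along the links. By (ii), the resulting curves converge in law to $W^\lambda$ and $W^{\lambda'}$, modulo parametrization. Since $f$ extends to a homeomorphism of the completions, (iii) follows.
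\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem \ref{t:mesh}\textup{(iv)}]
Write $\lambda=\widetilde\phi^{(u)}$. Let $D_k$ be the set of points that cut each edge into $2^k$ equal closed intervals, called cells. Let $A_k$ be the component of $o$ in the union of $\{o\}$ and the cells on which $\lambda>0$. If $\cC$ is bounded, then for large $k$ the sets $F_k=D_k\cap A_k$ form a mesh, and the links of $F_k$ are the interiors of the cells of $A_k$.

We first find the conditional law of the print of $B$ on $F_k$. Fix a finite connected union $A$ of cells containing $o$. Let $E$ be the event that neither $B$ nor any loop crosses a cell that touches $A$ and is not contained in $A$. By the classical Ray-Knight theorems, a Brownian path leaves positive local time at every point that it passes through. Hence $\{A_k=A\}\subset E$. The event $\{A_k=A\}$ is determined by $\lambda$, so on it, conditioning on $\lambda$ is the same as conditioning on $\lambda$ and $E$.

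Apply the excursion decomposition with respect to $D_k$, as in Lemma \ref{l:series}. Conditioning on $E$ removes from the Poisson process the loops that cross those cells, and it turns the corresponding jumps into killing. This has two consequences.
\begin{itemize}
\item For $n\ge k$, the prints on $D_n\cap A$ are the chain and the soup of that graph, with some killing rates.
\item Given $\lambda|_{D_k\cap A}$, the field outside $A$ is independent of all these prints.
\end{itemize}
The law $\PP^\lambda$ does not depend on the killing rates. So, given $E$ and $\lambda|_{D_n\cap A}$, the print of $B$ on $D_n\cap A$ is the repelling jump process. Let $n\to\infty$, and use martingale convergence together with part (i) for the metric graph $A$. We obtain that, given $\lambda$, the print of $B$ on $F_k$ has law $\Pi^\lambda_{F_k}$ whenever $F_k$ is a frame.

The path $B$ cannot pass through a zero of $\lambda$, so it stays in the closure of $\cC$. Its local times $L^B$ are jointly continuous. Therefore
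\[\sigma_k(t):=\int_\cC L^B(t,\pi_kx)\dd x\longrightarrow\int_\cC L^B(t,x)\dd x=t\]
uniformly for $t\le\tau^B_u$. The rescaled print is $B\circ\sigma_k^{-1}$, so it converges to $B$ uniformly, almost surely. Given $\lambda$, it has the law of $\overline{Y^k}$, which converges to $W^\lambda$ by (ii). This proves (iv).
\end{proof}

\begin{remark}
When the cluster is unbounded we have no construction for every field, but the mesh limit still holds for almost every field. Let $B^k$ be the rescaled print of $B$ on all of $D_k$. Its law given $\widetilde\phi^{(u)}|_{D_k}$ is described by Theorem \ref{t:finite} or \ref{t:infinite}, and $B^k\to B$ uniformly, as above. For bounded continuous $\Phi$, dominated convergence for conditional expectations along a filtration gives
\[\EE\big[\Phi(B^k)\,\big|\,\widetilde\phi^{(u)}|_{D_k}\big]\to\EE\big[\Phi(B)\,\big|\,\widetilde\phi^{(u)}\big]\quad\text{almost surely.}\]
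\end{remark}

\appendix
\section{Neumann series and their limits}\label{s:app}

\begin{lemma}\label{l:neumann}
If a non-negative function $v$ on $(-1,\infty)$ satisfies \eqref{e:conv} in place of $v_z$, then $v=\cN b_z$.
\end{lemma}

\begin{proof}
Let $c_j(\mu)$ be the coefficient of $f(\mu+2j)$ in \eqref{e:N}. Neumann's expansion \cite[\S10.23]{DLMF}, at imaginary argument, reads $(x/2)^\mu=\sum_jc_j(\mu)I_{\mu+2j}(x)$. Comparing powers of $x$ gives
\[\sum_{j+l=n}\frac{c_j(\mu)}{l!\,\Gamma(\mu+2j+l+1)}=1_{\{n=0\}}\]
for all $\mu>-1$, the case $\mu=0$ following by continuity. Substitute \eqref{e:conv} into $\sum_jc_j(\mu)b_z(\mu+2j)$ and collect the terms with $j+l=n$. The result is $v(\mu)$. The double series converges absolutely, because $v\ge0$, the $c_j(\mu)$ grow at most polynomially in $j$, and $b_z(\mu+2j)$ decays faster than exponentially.
\end{proof}

\begin{lemma}\label{l:limit}
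Let $z$ run through a sequence of positive vectors with $\max_i1/z_i\to0$ and $\sum_i1/z_i\to t\in(0,\infty)$. Put $K=\max(1,\sqrt2/t)$. Then $v_z(\mu)\to w_t(\mu)$ for every $\mu\ge-1$, and eventually $v_z(\mu)\le2K^\mu$ for all $\mu\ge0$. Consequently $w_t\ge0$, we have $w_t(\mu)\le2K^\mu$ for $\mu\ge0$, and
\begin{equation}\label{e:wconv}
\sum_{j\ge0}\frac{w_t(\mu+2j)}{j!\,\Gamma(\mu+j+1)}=e^{-t\mu^2/2},\qquad\mu>-1.
\end{equation}
\end{lemma}

\begin{proof}
As $x\to\infty$ we have $I_\mu(x)/I_0(x)=1-\mu^2/(2x)+O(x^{-2})$, uniformly for $\mu$ in compact subsets of $\mathbb C$ \cite[\S10.40]{DLMF}. Hence $b_z(\mu)\to e^{-t\mu^2/2}$ locally uniformly in $\mathbb C$. These functions are entire, so their derivatives converge as well.

For $\mu\ge0$, the function $I_\mu(x)$ decreases in $\mu$ \cite[\S10.37]{DLMF}. The recurrence relation then gives
\[I_\mu(x)=I_{\mu+2}(x)+\frac{2(\mu+1)}xI_{\mu+1}(x)\ge\Big(1+\frac{2(\mu+1)}x\Big)I_{\mu+2}(x).\]
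Since $\sum_{i<i'}1/(z_iz_{i'})\to t^2/2$, we eventually have, for all $\mu\ge0$,
\[\frac{b_z(\mu)}{b_z(\mu+2)}\ge4(\mu+1)^2\sum_{i<i'}\frac1{z_iz_{i'}}\ge t^2(\mu+1)^2 .\]
Thus $\Gamma(\mu+3)b_z(\mu+2)\le2t^{-2}\,\Gamma(\mu+1)b_z(\mu)$. On $[0,2]$ we have $\Gamma(\mu+1)b_z(\mu)\le2$. With \eqref{e:vbound} this gives
\[v_z(\mu)\le\Gamma(\mu+1)b_z(\mu)\le2K^\mu,\qquad\mu\ge0 .\]

For $\mu>-1$, dominated convergence in \eqref{e:N} now yields $v_z(\mu)\to w_t(\mu)$. At $\mu=-1$ the same argument applies to the terms with $j\ge2$. The first two terms combine to
\[\Gamma(\mu+1)\big[b_z(\mu)-(\mu+2)b_z(\mu+2)\big].\]
The bracket vanishes at $\mu=-1$, because $I_{-1}=I_1$. So this expression tends to $b_z'(-1)-b_z'(1)-b_z(1)$ as $\mu\downarrow-1$, and that number converges to $(2t-1)e^{-t/2}$ along our sequence.

Finally, \eqref{e:wconv} follows from \eqref{e:conv} by dominated convergence.
\end{proof}

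\end{document}
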